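\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}
\newcommand\HH{\mathbb H}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\UU{\mathcal U}
\newcommand\voct{V_{\rm oct}}
\newcommand\chibar{\bar\chi}
\newcommand\tY{\widetilde Y}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\kish{kish}
\DeclareMathOperator\sech{sech}

\begin{document}
\title{Volume and homology of small closed hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, orientable hyperbolic $3$-manifold, and let $\voct=3.66\ldots$ be the volume of a regular ideal octahedron. We prove that $\dim H_1(M;\FF_2)\le3$ if $\vol M\le\voct/2$, and that $\dim H_1(M;\FF_2)\le4$ if $\vol M\le\voct$. These statements respectively lower the conclusion and double the range of a theorem of DeBlois and Shalen. One ingredient is the inequality $\vol M\ge\pi(k-1)-\pi L/2$, valid when $\pi_1(M)$ is $k$-free and $L$ is the length of a closed geodesic. Another is a construction of embedded incompressible surfaces of genus $2$ by means of $\ell^2$-cocycles.
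\end{abstract}
\maketitle

\section{Introduction}

The volume of a closed, orientable hyperbolic $3$-manifold $M$ is determined by its topology, and one would like to know how much homology a manifold of given volume can have. Guzman and Shalen \cite{GS2} proved that $\dim H_1(M;\FF_p)<168.602\vol M$ for every prime $p$. Much better bounds are known for small volume. For $p=2$ the dimension is
\begin{itemize}
\item at most $3$ if $\vol M\le1.22$ (Agol, Culler and Shalen \cite{ACS1});
\item at most $4$ if $\vol M\le\voct/2=1.83\ldots$ (DeBlois and Shalen \cite[Theorem 10.1]{DS});
\item at most $5$ if $\vol M\le3.08$ (Culler and Shalen \cite{CS2});
\item at most $7$ if $\vol M\le3.69$, and at most $10$ if $\vol M\le3.77$ (Guzman and Shalen \cite{GS1}).
\end{itemize}
We improve each of these bounds. Throughout the paper, $M$ denotes a closed, orientable hyperbolic $3$-manifold.

\begin{theorem}\label{half}
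If $\vol M\le\voct/2$, then $\dim H_1(M;\FF_2)\le3$.
\end{theorem}

\begin{theorem}\label{whole}
If $\vol M\le\voct$, then $\dim H_1(M;\FF_2)\le4$, and $\dim H_1(M;\FF_p)\le5$ for every prime $p$.
\end{theorem}

Theorem \ref{whole} also contains \cite[Theorem 11.3]{DS}, and removes its hypotheses on the cup product. We do not obtain the bounds that examples suggest. According to the census data reported in \cite{DS}, the largest known values of $\dim H_1(M;\FF_2)$ in the two volume ranges are $2$ and $3$, so each theorem may be off by one.

A group is \emph{$k$-free} if all its subgroups of rank at most $k$ are free. The geometric ingredient in the proofs is the following.

\begin{theorem}\label{kfree}
Let $k\ge2$, and suppose that $\pi_1(M)$ is $k$-free. If $L$ is the length of a closed geodesic in $M$, then
\begin{equation}\label{tube}
\vol M\ge\pi(k-1)-\frac{\pi L}{2}.
\end{equation}
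Moreover $\vol M>\pi(k-1)-\frac\pi2\log(4k)$, and for $k=3,4,5$ the volume exceeds $3.9$, $6.5$, $9.2$ respectively.
\end{theorem}

The earlier bounds for $k=3,4,5$ were $3.08$, $3.57$ and $3.77$; see \cite{ACCS,ACS2,GS1}. Combining Theorem \ref{kfree} with a result of \cite{DS} gives:

\begin{corollary}\label{higher}
If $\vol M$ is at most $3.9$, $6.5$ or $2\voct$, then $\dim H_1(M;\FF_2)$ is at most $5$, $7$ or $10$ respectively.
\end{corollary}

Here is an outline. Section \ref{found} records the results that we quote. Section \ref{volume} proves Theorem \ref{kfree}. We expand a tube about a closed geodesic, and show that each new free generator accounts for almost $\pi$ of volume. The case $k=2$, $L\to0$ corresponds to the tube estimate of Anderson, Canary, Culler and Shalen \cite{ACCS}. In place of the paradoxical decompositions of \cite{CS1,ACCS} we count edges in a forest, in the spirit of Bowen's work on Cheeger constants \cite{Bo}. Long systoles are handled by the trace formula, following Fortier Bourque and Petri \cite{FP} and Bonifacio, Maz\'a\v c and Pal \cite{BMP}.

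Sections \ref{blocks}--\ref{surfaces} treat the case in which $\pi_1(M)$ is not $3$-free. As in \cite{ACS2,CS2,DS}, the aim is to find an embedded incompressible surface and apply the theorem of Agol, Storm and Thurston \cite{AST}. The towers of double covers used in \cite{CS2} require $\dim H_1(M;\FF_2)\ge6$. We replace all but the last two steps of the tower by an argument with cocycles, which builds on Peterson and Thom \cite{PT} and is related to the inertia arguments of Antol\'\i n and Jaikin-Zapirain \cite{AJ}. The last two steps adapt the descent through double covers of \cite{ACS2,CS2}.

Section \ref{cup} shows that a manifold with $\dim H_1(M;\FF_2)=4$ always has a double cover for which this dimension is at least $5$. This reduces Theorem \ref{half} to Theorem \ref{whole}. The idea of passing to a small cover with more homology is taken from \cite{DS}. The proofs are completed in Section \ref{final}.

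\section{Existing foundations}\label{found}

Write $M=\HH^3/\Gamma$. We fix a prime $p$, take homology with coefficients in $\FF_p$, and set $b(X)=\dim H_1(X)$. We set $\chibar=-\chi$. The limit set and the domain of discontinuity of $G\le\Gamma$ are denoted $\Lambda(G)$ and $\Omega(G)$. An \emph{axis of $G$} is the axis of a non-trivial element of $G$. The trivial group counts as cyclic.

A finitely generated non-cyclic $G\le\Gamma$ of infinite index is the fundamental group of a compact core $Y$ of $\HH^3/G$. All components of $\partial Y$ have genus at least $2$, so $\chibar(G)=\chibar(Y)\ge1$.

\begin{para}\label{SW}
(Shalen and Wagreich \cite{SW}; see also \cite[\S7]{ACS1} and \cite[Lemma 8.5]{DS}.) If $X\le\Gamma$ is finitely generated and $b(M)\ge\max(3,b(X)+2)$, then $X$ has infinite index. If $p=2$, the four-fold cover $M'$ determined by a subspace of codimension $2$ in $H_1(M)$ has $b(M')\ge2b(M)-3$.
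\end{para}

\begin{para}\label{AST}
(\cite{AST}; the strict inequality is \cite[Theorem 6.2.8]{DS}.) If $\Sigma\subset M$ is a connected incompressible surface and $N$ is obtained by cutting $M$ along $\Sigma$, then $\vol M>\voct\,\chibar(\kish N)$. Here $\kish N$, the kishkes, is the union of those components of the complement of the characteristic submanifold that have negative Euler characteristic.
\end{para}

\begin{para}\label{tame}
By tameness \cite{Ag,CG} and the covering theorem \cite{Ca}, a finitely generated subgroup of infinite index in $\Gamma$ is either convex cocompact, or contains with index at most $2$ the fiber group of a fibered finite cover. For convex cocompact subgroups we have $\Lambda(G)\cap\Lambda(G')=\Lambda(G\cap G')$ \cite{SS}.
\end{para}

\begin{para}\label{FHS}
Two Jordan curves in $S^2$ \emph{cross} if each meets both sides of the other. A quasi-Fuchsian surface in $M$ is homotopic to a least-area immersion \cite{SY}. By Freedman, Hass and Scott \cite[\S\S2--6]{FHS}, the lifts of this immersion to $\HH^3$ are embedded planes, and two distinct planes meet if and only if their limit circles cross.
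\end{para}

\section{Volume bounds}\label{volume}

Let $C\le\Gamma$ be a maximal cyclic subgroup with axis $\ell$ and translation length $L$. In the upper half-space, take $\ell$ to join $0$ to $\infty$. For $z=e^\zeta\in\CC^*$, let $r_z$ be the ray perpendicular to $\ell$ that ends at $z$. Let $\mu$ be Euclidean area in the coordinate $\zeta\in\CC/2\pi i\ZZ$, so that $\CC^*/C$ has area $2\pi L$. If $\rho$ is the distance from $\ell$, the volume element is $\sinh\rho\cosh\rho\,d\rho\,d\mu$.

The \emph{shadow} of a line $\ell'$ is the set of $z$ such that all sufficiently distant points of $r_z$ are closer to $\ell'$ than to $\ell$.

\begin{lemma}\label{shadow}
If $\ell'$ has no endpoint in common with $\ell$ and lies at distance $\delta$ from it, then its shadow has area at least $2\pi\sech\delta$.
\end{lemma}

\begin{proof}
We may assume that $\ell'$ has endpoints $e^{\pm w}$. Set $v=(\cosh\zeta-\cosh w)/\sinh w$. After $z$ is moved to $\infty$, the ratio of the Euclidean diameters of $\ell$ and $\ell'$ is $|v|$. Hence the shadow contains the set $\{|v|<1\}$.

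The map $\zeta\mapsto v$ has degree $2$, and $(dv/d\zeta)^2=(v-q)(v-q^{-1})$, where $q=-\tanh(w/2)$. The map $z\mapsto(z-1)/(z+1)$ takes the endpoints of $\ell$ and $\ell'$ to $\pm1$ and $\pm q$. So after replacing $q$ by $q^{-1}$ if necessary, $|q|=s\doteq e^{-\delta}$. The area of the shadow is therefore at least $2J$, where
\[
J=\int_{|v|<1}\frac{dA}{|v-q|\,|v-q^{-1}|}\ \ge\ \int_{|v|<1}\frac{dA}{|v-s|\,|v+s^{-1}|}.
\]
The inequality is the rearrangement inequality on each circle $|v|=r$: the two factors are oppositely ordered when the poles lie in opposite directions.

Now project stereographically to the unit sphere, on which $s$ and $-s^{-1}$ are antipodal. Let $\beta$ and $\gamma$ be the angular distances from $0$ and from $s$. Then $1+|v|^2=2/(1+\cos\beta)$, $dA=\frac14(1+|v|^2)^2d\sigma$, and $|v-s|\,|v+s^{-1}|=(1+|v|^2)\sin\gamma\cosh\delta$. By antipodal symmetry, the last integral equals
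\[
\frac1{4\cosh\delta}\int_{S^2}\frac{d\sigma}{(1+|\cos\beta|)\sin\gamma}.
\]
The first factor of the integrand decreases with $|\cos\beta|$, and the second increases with $|\cos\gamma|$. By rearrangement again, the integral is least when $\gamma=\beta$, and it then equals $4\pi\int_0^{\pi/2}d\beta/(1+\cos\beta)=4\pi$. Thus $J\ge\pi\sech\delta$.
\end{proof}

For $C\le H\le\Gamma$, let $c_H(z)\in[0,\infty]$ be the length of the initial segment of $r_z$ whose points are at least as close to $\ell$ as to each line $h\ell$, $h\in H$. Write $N_R$ for an $R$-neighborhood. The Voronoi decomposition gives
\[
V_H(R)\doteq\vol\big(N_R(H\ell)/H\big)=\frac12\int_{\CC^*/C}\sinh^2\min(R,c_H)\,d\mu .
\]
Set
\[
A(H)=\lim_{R\to\infty}\frac{V_H(R)}{\sinh^2R}=\frac12\,\mu\{z\in\CC^*/C:c_H(z)=\infty\}.
\]
Then $A(C)=\pi L$, and $A(H)$ does not increase when $H$ is enlarged.

\begin{lemma}\label{forest}
If $C\le H$ and $K=\langle H,g\rangle$ is the free product $H*\langle g\rangle$, with $g\ne1$, then
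\[
A(H)-A(K)\ge2\pi\sech\delta,\qquad\text{where }\delta=d(\ell,g\ell).
\]
\end{lemma}

\begin{proof}
The Bass--Serre tree of $K$ has vertex set $K/H$, and an edge from $xH$ to $xgH$ for each $x\in K$. For $y\in\HH^3$, the vertices $xH$ with $y\in N_R(xH\ell)$ span a finite forest. Its number of vertices exceeds its number of edges by at least $1$ when $y\in N_R(K\ell)$. Integrating over a fundamental domain for $K$ gives
\[
V_H(R)-\vol\big(N_R(H\ell)\cap N_R(gH\ell)\big)\ge V_K(R).
\]
The intersection contains the points of $N_R(\ell)$ that are closer to $g\ell$ than to $\ell$, and also the points of $N_R(g\ell)$ that are closer to $\ell$ than to $g\ell$. By Lemma \ref{shadow}, each of these two disjoint sets has volume at least $(\pi\sech\delta-o(1))\sinh^2R$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{systole}
Suppose that $\lambda,\beta>0$, that $\lambda^2>\frac1{2\beta}+\frac1{4\beta^2}$, and that every closed geodesic in $M$ has length at least $\lambda$. Then
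\[
\vol M\ge\Phi(\lambda,\beta)\doteq\pi\sqrt{\frac\pi\beta}\;e^{1/(4\beta)}\;\frac{\lambda^2-\frac1{2\beta}-\frac1{4\beta^2}}{1+\beta\lambda^2}.
\]
\end{lemma}

\begin{proof}
Write the eigenvalues of the Laplacian as $1+r_j^2$, with $r_0=i$. For an even function $f$ of Gaussian type, with transform $\hat f(r)=\int f(x)e^{irx}dx$, the Selberg trace formula (see \cite[\S5]{BMP}) reads
\[
\sum_j\hat f(r_j)=-\frac{f''(0)}{2\pi}\vol M+\sum_\gamma w_\gamma f(\operatorname{length}\gamma).
\]
Here $\gamma$ runs over the closed geodesics and the weights $w_\gamma$ are positive. Take $f(x)=(1-x^2/\lambda^2)e^{-\beta x^2}$. The last sum is non-positive, $-f''(0)=2\beta+2/\lambda^2$, and
\[
\hat f(r)=\sqrt{\frac\pi\beta}\,e^{-r^2/(4\beta)}\Big(1-\frac1{2\beta\lambda^2}+\frac{r^2}{4\beta^2\lambda^2}\Big)
\]
is positive for $r^2\ge-1$. Keeping only the term $j=0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kfree}]
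For \eqref{tube} we may assume that the geodesic is primitive and corresponds to $C$. List representatives $g_1,g_2,\dots$ of the non-trivial double cosets of $C$ in non-decreasing order of $d(\ell,g_n\ell)$. Set $H_n=\langle C,g_1,\dots,g_n\rangle$. The rank of $H_n$ starts at $1$ and rises by at most $1$ at each step. It eventually exceeds $k$, because $\Gamma$ is not free.

For $1\le j\le k-1$, let $n_j$ be the first index at which the rank is $j+1$, and set $\delta_j=d(\ell,g_{n_j}\ell)$. The group $H_{n_j}$ is free. Hence $j$ generators of $H_{n_j-1}$ together with $g_{n_j}$ form a basis of it, and $H_{n_j}=H_{n_j-1}*\langle g_{n_j}\rangle$. Lemma \ref{forest} gives
\begin{equation}\label{chain}
\pi L\ \ge\ A(H_{n_j-1})\ \ge\ \sum_{i=j}^{k-1}2\pi\sech\delta_i .
\end{equation}
If $g\notin H_{n_j-1}$ then $d(\ell,g\ell)\ge\delta_j$. So $c_\Gamma(z)\ge\delta_j/2$ whenever $c_{H_{n_j-1}}(z)=\infty$. Therefore
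\begin{align*}
\vol M&=\int_0^\infty\tfrac12\,\mu\{z\in\CC^*/C:c_\Gamma(z)\ge\rho\}\,d(\sinh^2\rho)\\
&\ge\sum_{i=1}^{k-1}2\pi\sech\delta_i\,\sinh^2\frac{\delta_i}2=\pi(k-1)-\pi\sum_{i=1}^{k-1}\sech\delta_i .
\end{align*}
The last sum is at most $L/2$ by \eqref{chain}. This proves \eqref{tube}.

Now let $L$ be the length of a shortest closed geodesic. If $L\ge\log(4k)$, an embedded ball of radius $L/2$ has volume $\pi(\sinh L-L)>\pi(k-1)$. Otherwise \eqref{tube} gives the second assertion. For the last assertion, use \eqref{tube} if $L\le\lambda$ and Lemma \ref{systole} if $L\ge\lambda$, with the following parameters.
\[
\begin{array}{c|c|c|c|c}
k&\lambda&\beta&\pi(k-1)-\pi\lambda/2&\Phi(\lambda,\beta)\\\hline
3&1.516&3/4&3.901\ldots&3.91\ldots\\
4&1.85&1/2&6.518\ldots&6.81\ldots\\
5&2.1&1/2&9.267\ldots&9.76\ldots
\end{array}
\]
\end{proof}

\section{Background on topology}\label{blocks}

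A \emph{block} is a compact, orientable, irreducible, atoroidal $3$-manifold whose boundary is a connected incompressible surface of genus $2$. A \emph{block subgroup} of $\Gamma$ is a subgroup whose compact core is a block. We say that $M$ \emph{contains} a block if the block is a submanifold whose boundary is incompressible in $M$. The closure of its complement is then a block as well.

\begin{para}\label{structure}
We recall what characteristic submanifold theory \cite{JS,Jo} says about a block $Y$; compare \cite[\S6.1]{DS}. Since $\chibar(Y)=1$, exactly one piece $Q$ of the characteristic decomposition has negative Euler characteristic. Either $Q=\kish Y$, or $Q$ is an $I$-bundle over a surface $F$ with $\chi(F)=-1$. In the second case we call $Y$ a \emph{book}. The rest of $Y$ consists of disjoint solid tori, attached to $Q$ along $m\le3$ essential annuli. Let $c_1,\dots,c_m\in\pi_1(Q)$ be the cores of the annuli. A solid torus has \emph{type} $(k,n)$ if it carries $k$ of the annuli, each winding $n$ times around it. Always $kn\ge2$. For a book we may also cut $F$ along disjoint essential simple closed curves, and get a decomposition of the same form with a smaller $Q$.

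Conversely, suppose that $Q=\kish Y$, and attach any solid tori with $kn\ge2$ to $Q$ along the same annuli. The result is a block with kishkes $Q$. By Johannson's theorem, every block homotopy equivalent to it has the same kishkes, with solid tori of the same types.

Set
\[
d=\dim H_1(Q)/\langle c_1,\dots,c_m\rangle,\qquad e(Y)=d+m .
\]
For a book, $\pi_1(Q)$ is generated by the $c_j$ and $3-m$ further elements, and $e(Y)=3$.
\end{para}

\begin{lemma}\label{rank three}
Let $G\le\Gamma$ be a non-free subgroup of infinite index and rank at most $3$. Then $G$ is a block subgroup, and its core $Y$ has $e(Y)\le4$. If $e(Y)=4$, then $Y$ has a solid torus of type $(k,1)$ with $k\ge2$.
\end{lemma}

\begin{proof}
A core has a $2$-dimensional spine, so a non-cyclic finitely generated subgroup $X$ of infinite index has deficiency at least $\chibar(X)+1$. By a theorem of Magnus, a group of deficiency $n$ with $n$ generators is free. Hence subgroups of infinite index and rank $2$ are free, and $\chibar(G)=1$. By Grushko's theorem $G$ is freely indecomposable, so $Y$ is a block.

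The quotient of $G$ by the normal closure of the $c_j$ is the free product of $\pi_1(Q)/\langle\!\langle c_j\rangle\!\rangle$ with one group $F_{k-1}*\ZZ/n$ for each solid torus, where $F_{k-1}$ is free of rank $k-1$. This factor has rank $k$ if $n\ge2$, and rank $k-1$ if $n=1$. At most one solid torus has $k\ge2$. Grushko's theorem gives $3\ge d+m-1$, and gives $3\ge d+m$ unless some solid torus has $n=1$.
\end{proof}

Call a line a \emph{binding axis} of $G=\pi_1(Y)$ if it is a $G$-translate of the axis of some $c_j$.

\begin{lemma}\label{generation}
Let $G$ be a block subgroup with core $Y$. Let $K\le\Gamma$ be generated by $G$ and by elements each of which carries a binding axis to a binding axis. Then $b(K)\le e(Y)$. If $Y$ is a book, then $K$ has rank at most $3$.
\end{lemma}

\begin{proof}
Sort the axes of $c_1,\dots,c_m$ into $K$-orbits. In each orbit choose one axis and a generator of its stabilizer in $K$. For every other $c_j$, choose an element of $K$ carrying its axis to the chosen axis of its orbit. These $m$ elements generate a group that contains every element of $K$ carrying the axis of some $c_i$ to that of some $c_j$. In particular it contains the $c_j$. Since $G$ is generated by $\pi_1(Q)$ and elements of this kind, the $m$ elements and $\pi_1(Q)$ generate $K$. Both assertions follow.
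\end{proof}

Taking $K=G$, we see that $b(Y)\le e(Y)$. In particular $b(Y)\le3$ for a book.

\begin{lemma}\label{guts}
If $b(M)\ge5$ and $M$ contains a block $Y$, then $\vol M>\voct$.
\end{lemma}

\begin{proof}
The image of $H_1(\partial Y)$ in $H_1(Y)$ has dimension $2$. So the Mayer--Vietoris sequence gives $b(M)\le b(Y)+b(M-Y)-2$. Hence one of the two sides is not a book, and \ref{AST} applies.
\end{proof}

\begin{lemma}\label{compress}
Let $W\subset M$ be a compact connected $3$-dimensional submanifold, and suppose that the image $K$ of $\pi_1(W)$ is a proper subgroup of $\Gamma$. Let $G\le K$ be a block subgroup whose inclusion factors through $\pi_1(W)$. Then there is a connected submanifold $Y'$ with non-empty incompressible boundary such that $G\le\pi_1(Y')\le K$. If $\partial W$ consists of tori and one surface of genus $2$, then $Y'$ is a block.
\end{lemma}

\begin{proof}
Compress $\partial W$ as long as possible. An outward compression does not change the image of $\pi_1(W)$. An inward compression splits $\pi_1(W)$ as a free product. Since $G$ is freely indecomposable, it is conjugate into the group of one resulting piece, which we keep. A boundary sphere bounds a ball on the outside, which we add. The process ends with incompressible boundary, and this boundary is non-empty because $K\ne\Gamma$. The last assertion holds because $M$ contains no incompressible torus.
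\end{proof}

\section{Intersections of conjugates}\label{cocycles}

For a group $K$, let $\UU K$ be the ring of operators affiliated with its von Neumann algebra. We use the following facts; see \cite{PT}. The ring $\UU K$ is von Neumann regular and contains $\ell^2K$. If $a$ has infinite order, then $1-a$ is invertible. If $G\le K$ and the cosets $k_iG$ are distinct, then the subspaces $k_i\,\UU G$ are independent. If $G$ is infinite and finitely presented, the cocycles $Z^1(G;\UU K)$ form a finitely generated projective module of dimension $1+b_1^{(2)}(G)$. Finally, $b_1^{(2)}(G)=\chibar(G)$ for non-trivial finitely generated subgroups of infinite index in $\Gamma$ \cite{LL}.

\begin{lemma}\label{tree}
Let $G$ be a convex cocompact block subgroup. Let $K\le\Gamma$ have infinite index, and be generated by $G$ and finitely many elements $g$ with $G\cap gGg^{-1}\ne1$. Then:
\begin{enumerate}
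\item $\chibar(K)=1$.
\item Suppose that $k_1G,\dots,k_nG$ are distinct cosets in $K$, and that $A_0,A_1,\dots,A_n=A_0$ are lines such that $A_{i-1}$ and $A_i$ are both axes of $k_iGk_i^{-1}$. Then all the $A_i$ coincide.
\end{enumerate}
In particular, $G\cap gGg^{-1}$ is cyclic for every $g\in K-G$.
\end{lemma}

\begin{proof}
If a cocycle $z$ vanishes on $G$ and $1\ne a\in G\cap gGg^{-1}$, then $(1-a)z(g)=0$, so $z(g)=0$. Hence the restriction $Z^1(K;\UU K)\to Z^1(G;\UU K)$ is injective. Its domain has dimension $1+\chibar(K)\ge2$ and its target has dimension $2$. This proves (1). The cokernel is a finitely generated projective module of dimension $0$, so the restriction is also surjective.

Thus every $z\in Z^1(G;\UU G)$ extends to $K$, and defines an affine action $u\mapsto ku+z(k)$ of $K$ on $\UU K$. A non-trivial element $a$ has the unique fixed point $(1-a)^{-1}z(a)$. This point depends only on the axis $A$ of $a$, and we call it $\lambda(A)$. The map $\lambda$ is equivariant, and $\lambda(A)\in\UU G$ if $A$ is an axis of $G$. In the situation of (2),
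\[
0=\sum_i\big(\lambda(A_i)-\lambda(A_{i-1})\big)=\sum_ik_i\big(\lambda(k_i^{-1}A_i)-\lambda(k_i^{-1}A_{i-1})\big).
\]
By independence, each term on the right vanishes. So it suffices to show that for any distinct axes $A,A'$ of $G$, some $z\in Z^1(G;\UU G)$ has $\lambda(A)\ne\lambda(A')$.

Use the ball model, with center $o$, and choose a linear function $\varphi$ with different values at the two ends of $A$. Define $f(y)=\varphi(y^{-1}o)$ for $y\in G$, and set $z(x)=xf-f$, where $(xf)(y)=f(x^{-1}y)$. For fixed $x$ we have $z(x)(y)=O(e^{-d(o,yo)})$. Since $\Omega(G)\ne\emptyset$, the series $\sum_ye^{-2d(o,yo)}$ converges, so $z$ takes values in $\ell^2G$.

Suppose that $\lambda(A)=\lambda(A')=\lambda$, and let $a,a'\in G$ have these axes. The group $\langle a,a'\rangle$ is non-amenable, so $D=(1-a)^*(1-a)+(1-a')^*(1-a')$ has a bounded inverse. Hence
\[
\lambda=D^{-1}\big((1-a)^*z(a)+(1-a')^*z(a')\big)\in\ell^2G .
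\]
The function $f+\lambda$ is $a$-invariant, so $f(a^n)$ has the same limit as $n\to+\infty$ and as $n\to-\infty$. This contradicts the choice of $\varphi$.
\end{proof}

\section{Incompressible surfaces and homology rank}\label{surfaces}

\begin{proposition}\label{embed}
Suppose that $b(M)\ge5$. Let $G$ be a block subgroup with core $Y$, such that $e(Y)\le4$ and $\langle G,g\rangle$ has infinite index for every $g\in\Gamma$. If $Y$ is a book, suppose also that all subgroups of rank at most $4$ have infinite index. Then $M$ contains a block $Y'$ with $G\le\pi_1(Y')$ and $e(Y')\le4$. More precisely:
\begin{enumerate}
\item If $Y$ is a book, then $\pi_1(Y')$ has rank at most $3$.
\item If $Y$ is not a book, then $Y'$ has the same kishkes $Q$ and the same annuli as $Y$. Annuli on a common solid torus in $Y$ lie on a common solid torus in $Y'$, and their winding numbers do not decrease.
\end{enumerate}
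\end{proposition}

\begin{proof}
A fiber group generates a subgroup of finite index together with one more element. So $G$ is convex cocompact by \ref{tame}. By Lemma \ref{tree}, $G\cap gGg^{-1}$ is cyclic for every $g\notin G$.

\emph{Step 1: crossing elements.} Each component $U$ of $\Omega(G)$ is a disc, whose boundary is the limit circle of a lift $P_U$ of a least-area representative of $\partial Y$. By \ref{FHS} these planes bound a contractible $G$-invariant region $\tY$ with compact quotient. (If $Y$ is a twisted $I$-bundle, $\tY$ may degenerate to a single plane.) Call $g\notin G$ a \emph{crossing element} if $g\tY$ meets $\tY$. These elements form finitely many double cosets of $G$.

Let $g$ be a crossing element. The set $\Lambda(G)\cap g\Lambda(G)$ has at most two points. So neither of $\tY,g\tY$ contains a boundary plane of the other, and some $gP_{U'}$ meets some $P_U$. By \ref{FHS} the circles $g\partial U'$ and $\partial U$ cross. They meet exactly in the endpoints of the unique common axis $A(g)$ of $G$ and $gGg^{-1}$. One of the two remaining arcs of $g\partial U'$ lies in $U$, and the other lies in a different component of $\Omega(G)$. The stabilizers of these two components therefore share an element with axis $A(g)$. This element is carried by an essential singular annulus in $Y$, and hence by the characteristic submanifold. So $A(g)$ is a binding axis, or else $Y$ is a book and $A(g)$ is the axis of a non-peripheral curve in $F$. The same applies to $A(g^{-1})=g^{-1}A(g)$.

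Let $K$ be generated by $G$ and all crossing elements. If $Y$ is not a book, Lemma \ref{generation} gives $b(K)\le4$.

\emph{Step 2: books.} Suppose that $Y$ is a book. We claim that if $g,g'$ are crossing elements and $\langle G,g,g'\rangle$ has infinite index, then $A(g)$ and $A(g')$ do not correspond to intersecting geodesics in a universal cover of $F$.

Suppose that they do. Only two components of $\Omega(G)$ have the endpoints of $A(g)$ on their boundaries, namely those facing the two sides of this copy of the universal cover. The same holds for $A(g')$. Let $U$ be one of them. Planes of $g\tY$ and $g'\tY$ then meet $P_U$ in connected sets that join linked pairs of points of $\partial U$. So $g\tY$ meets $g'\tY$. As $A(g)\ne A(g')$, the cosets $G,gG,g'G$ are distinct, and by Step 1 the last two have a common axis. This contradicts Lemma \ref{tree}(2), and proves the claim.

Apply the claim first to elements of $GgG\cup Gg^{-1}G$. It shows that $A(g)$ and $A(g^{-1})$ define simple curves in $F$ that are disjoint or equal. After cutting $F$ along them, Lemma \ref{generation} shows that $\langle G,g\rangle$ has rank at most $3$. Hence every $\langle G,g,g'\rangle$ has rank at most $4$, and so has infinite index. The claim now shows that all the $A(g)$ together define a system of disjoint simple curves. By Lemma \ref{generation} again, $K$ has rank at most $3$.

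\emph{Step 3: embedding.} In both cases $b(K)\le4$, so $K\ne\Gamma$. Let $W$ be a thin submanifold neighborhood of the image of $\tY$ in $M$. The image of $\pi_1(W)$ is $K$, and $G\to K$ factors through $\pi_1(W)$. Lemma \ref{compress} provides $Y'$ with $G\le\pi_1(Y')\le K$.

The group $\pi_1(Y')$ is convex cocompact, since otherwise it would be virtually a closed surface group and $G$ would have finite index in it. If $g\notin\pi_1(Y')$, a lift of a component of $\partial Y'$ separates the lift of $Y'$ from its $g$-translate. Then $\Lambda(G)$ and $g\Lambda(G)$ lie in the two closed discs bounded by a Jordan curve, so $g$ is not a crossing element. Hence $\pi_1(Y')=K$. In particular $K$ has infinite index, and $\chibar(Y')=1$ by Lemma \ref{tree}(1). So $Y'$ is a block. If $Y$ is a book, we have proved (1), and $e(Y')\le4$ by Lemma \ref{rank three}.

\emph{Step 4: the structure of $Y'$.} Suppose that $Y$ is not a book. Form the graph whose vertices are the cosets $kG\subset K$ and the $K$-translates of binding axes, joining $kG$ to $kA$ for every binding axis $A$ of $G$. It is connected by Step 1, and is a tree by Lemma \ref{tree}(2). Replace each vertex $kG$ by the Bass--Serre tree of the decomposition of $Y$ in \ref{structure}. This exhibits $K$ as the fundamental group of a graph of groups with one vertex group $\pi_1(Q)$, with edge groups $\langle c_j\rangle$, and with its other vertex groups the cyclic stabilizers $K_A$ of axes.

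All edges at a vertex $A$ have the same stabilizer. To see this, consider the circles $k\partial U$ through the endpoints of $A$. The stabilizer of an edge is the stabilizer in $K_A$ of an arc, joining these endpoints, of one such circle. Two of the circles meet nowhere else, because their stabilizers have cyclic intersection. So the arcs project to disjoint, hence parallel, simple closed curves in the torus $(S^2-\partial A)/K_A$, and they have the same stabilizer.

Thus the graph of groups is realized by attaching solid tori with $kn\ge2$ to $Q$. Assertion (2) follows from \ref{structure}, and it gives $e(Y')=e(Y)$.
\end{proof}

\begin{lemma}\label{descent}
Let $p=2$ and $b(M)\ge5$. Suppose that a double cover $\widetilde M$ of $M$ contains a block $Y$ with $b(Y)\le3$ and $e(Y)\le4$. Then $M$ contains a block.
\end{lemma}

\begin{proof}
Let $\tau$ be the deck transformation. Isotope $\Sigma=\partial Y$ so that it meets $\tau\Sigma$ transversely in as few curves as possible. The usual innermost disc and annulus arguments show that these curves are essential, and that no annulus of $S=\tau\Sigma\cap Y$ is parallel in $Y$ into $\Sigma$. The closures of the components of $\widetilde M-(\Sigma\cup\tau\Sigma)$ will be called regions. They are $\pi_1$-injective and have $\chibar\ge0$, with equality only for solid tori.

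The boundary of $Y\cap\tau Y$ is $S\cup\tau S$, so $\chibar(Y\cap\tau Y)=\chibar(S)\le2$. This number is even because $\tau$ acts freely on $Y\cap\tau Y$.

Suppose that $\chibar(S)=2$. Computing Euler characteristics from boundaries, we find that the regions with $\chibar>0$ are as follows. There is one region $R\subset\overline{Y-\tau Y}$, with $\chibar(R)=1$, and there is its image $\tau R$. In addition there is a set $H\subset Y\cap\tau Y$ with $\chibar(H)=2$, consisting of one invariant region or of two regions interchanged by $\tau$. The components of $S$ that are not annuli form a surface $S'$ lying between $R$ and $H$. After trimming corners, we obtain a connected submanifold $N=R\cup_{S'}(H/\tau)$ of $M$ whose boundary consists of tori.

Each of these tori is compressible in $M$, so it bounds a solid torus or a submanifold of a ball. That piece cannot contain $N$, since $\pi_1(R)$ is not cyclic. Hence $\pi_1(N)\to\Gamma$ is surjective. But $H_1(N)$ is spanned by the image of $H_1(R\cup_{S'}H)$ and at most one further class, and $R\cup_{S'}H\subset Y$. This gives $b(M)\le b(Y)+1\le4$, a contradiction.

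Therefore $\chibar(S)=0$. So $Y\cap\tau Y$ is a possibly empty union of solid tori whose frontier in $Y$ consists of essential annuli. These annuli can be isotoped off $\kish Y$, or made vertical if $Y$ is a book. Thus we may choose $Q$ in \ref{structure} disjoint from $Y\cap\tau Y$. Let $W=(Y\cup\tau Y)/\tau$. The image of $\pi_1(W)$ in $\Gamma$ is generated by $\pi_1(Y)$ and by elements carrying binding axes to binding axes. By Lemma \ref{generation} it is a proper subgroup. Since $\chibar(W)=1$ and $\partial W$ contains no spheres, Lemma \ref{compress} produces a block.
\end{proof}

\section{Cup products and double covers}\label{cup}

In this section $p=2$, and we identify $H^3(M)$ with $\FF_2$. For $0\ne\alpha\in H^1(M)$, let $M_\alpha$ be the corresponding double cover. Let $\kappa(\alpha)$ be the dimension of the kernel of $\alpha\cup{}\colon H^1(M)\to H^2(M)$. The Gysin sequence gives
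\[
b(M_\alpha)=b(M)-1+\kappa(\alpha).
\]
Since $M$ is orientable, $x^2y+xy^2=\mathrm{Sq}^1(xy)=0$ for all $x,y\in H^1(M)$. Hence $B(x,y)=x^2y$ is a symmetric bilinear form, and $x\mapsto x^3$ is linear.

\begin{lemma}\label{cover}
\begin{enumerate}
\item If $b(M)=5$, every $2$-dimensional subspace of $H^1(M)$ contains a class $\alpha\ne0$ with $b(M_\alpha)\ge5$.
\item If $b(M)=4$, there is a class $\alpha\ne0$ with $b(M_\alpha)\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, $\kappa(\alpha)$ is the nullity of the symmetric form $q_\alpha(x,y)=\alpha xy$. This form satisfies $q_\alpha(x,x)=q_\alpha(\alpha,x)$. Modulo its radical, either it is alternating and $\alpha$ vanishes, or it has an orthonormal basis whose sum is $\alpha$. So its rank is congruent to $\alpha^3$ modulo $2$.

In (1), choose $\alpha\ne0$ with $\alpha^3=0$. Then $\kappa(\alpha)$ is odd, and $b(M_\alpha)\ge5$.

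In (2) we need $\kappa(\alpha)\ge2$. Choose a $3$-dimensional subspace $E$ on which $x^3=0$. Then $\kappa$ is even on $E-\{0\}$, and $B$ is alternating on $E$.

If $B$ vanishes on $E$, the map $E\to(H^1(M)/E)^*$ defined by $B$ has a kernel. So some $0\ne\alpha\in E$ has $\alpha^2=0$. Then $\kappa(\alpha)$ is positive and even.

Otherwise $B$ is non-degenerate on a plane $\Pi\subset E$. Let $x,y$ be a basis for the $B$-orthogonal complement of $\Pi$. Choose $0\ne\alpha\in\Pi$ with $\alpha xy=0$. We also have $\alpha^3=0$, $\alpha^2x=\alpha x^2=0$ and $\alpha^2y=\alpha y^2=0$. Thus $q_\alpha$ vanishes on the $3$-dimensional space spanned by $\alpha,x,y$, and its rank is at most $2$.
\end{proof}

\section{Homology of manifolds with volume at most $\voct$}\label{final}

\begin{proof}[Proof of Theorem \ref{whole}]
Assume that $b(M)\ge6$, or that $p=2$ and $b(M)=5$. We must show that $\vol M>\voct$. If $\Gamma$ is $3$-free, this follows from Theorem \ref{kfree}. Otherwise let $G$ be a non-free subgroup of rank at most $3$. By \ref{SW} and Lemma \ref{rank three}, it is a block subgroup whose core $Y$ has $e(Y)\le4$.

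If $b(M)\ge6$, all subgroups of rank at most $4$ have infinite index by \ref{SW}. Proposition \ref{embed} and Lemma \ref{guts} then complete the proof.

Suppose from now on that $p=2$ and $b(M)=5$. Choose a $3$-dimensional subspace $P\subset H_1(M)$ containing the image of $G$, and let $M'$ be the corresponding four-fold cover. By \ref{SW} we have $b(M')\ge7$, and all subgroups of $\pi_1(M')$ of rank at most $4$ have infinite index. So Proposition \ref{embed} applies to $G\le\pi_1(M')$. It gives a block $Y'\subset M'$ with $b(Y')\le e(Y')\le4$.

\emph{Case 1: $b(Y')\le3$.} By Lemma \ref{cover}(1), some class $\alpha\ne0$ vanishing on $P$ has $b(M_\alpha)\ge5$. As $M'$ is a double cover of $M_\alpha$, Lemma \ref{descent} shows that $M_\alpha$ is a union of two blocks along an incompressible surface. If neither is a book, then $2\vol M=\vol M_\alpha>2\voct$ by \ref{AST}. If one is a book, Lemma \ref{descent} applies to it and shows that $M$ contains a block. Then $\vol M>\voct$ by Lemma \ref{guts}.

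\emph{Case 2: $b(Y')=4$.} By Proposition \ref{embed}, $Y$ is not a book and $e(Y)=e(Y')=4$. By Lemma \ref{rank three}, $Y$ has a solid torus $T$ of type $(k,1)$ with $k\ge2$. Let $T'$ be the solid torus of $Y'$ that carries the annuli of $T$, and let $(k',n')$ be its type. We claim that
\begin{equation}\label{claim}
k'\ge2,\qquad n'\ge2,\qquad\text{and either $n'$ is even or $k'=3$.}
\end{equation}

If $k'>k$, then $k'=3$. In $Y$ the third annulus lies alone on its solid torus, so its winding number is at least $2$. Hence $n'\ge2$, and \eqref{claim} holds.

If $k'=k$, we must show that $n'$ is even. Suppose that it is odd, so that $H_1(Q\cup T')\cong H_1(Q\cup T)$. If $m=k$, this gives $b(Y')=b(Y)\le3$. Otherwise there is one further annulus, with core $c_3$, and
\[
G/\langle\!\langle c_3\rangle\!\rangle=\big(\pi_1(Q\cup T)/\langle\!\langle c_3\rangle\!\rangle\big)*\ZZ/n\qquad\text{for some }n\ge2 .
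\]
By Grushko's theorem $\dim H_1(Q\cup T)/\langle c_3\rangle\le2$, and again $b(Y')\le3$. This contradiction proves \eqref{claim}.

The image of $H_1(Y')$ in $H_1(M)$ lies in $P$, so some $0\ne v\in H_1(Y')$ maps to zero. The classes in $H^1(Y')$ that vanish on $Y'-T'$ form a space of dimension $k'-1$ if $n'$ is odd, and $k'$ if $n'$ is even. By \eqref{claim} this dimension is at least $2$. So we can choose such a class $\eta\ne0$ with $\eta(v)=0$.

In the double cover of $Y'$ defined by $\eta$, let $Y_1$ be the union of one lift of $\overline{Y'-T'}$ with the solid tori over $T'$ that meet it. If $\eta$ vanishes on the core of $T'$, these solid tori have winding number $n'\ge2$. If not, there is just one, and it is attached along $k'\ge2$ annuli. By \ref{structure}, $Y_1$ is a block with kishkes $Q$, so $b(Y_1)\le e(Y_1)=4$. Its fundamental group $G_1$ injects into $\Gamma$.

The image of $H_1(G_1)$ in $H_1(Y')$ lies in the $3$-dimensional space $\ker\eta$, which contains $v$. So its image in $H_1(M)$ has dimension at most $2$. For any $g\in\Gamma$, the group $\langle G_1,g\rangle$ therefore lifts to a four-fold cover as in \ref{SW}, which has $b\ge7$. Since $b(\langle G_1,g\rangle)\le5$, this group has infinite index. Proposition \ref{embed} now applies to $G_1$ in $M$ itself, and shows that $M$ contains a block. Lemma \ref{guts} gives $\vol M>\voct$.
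\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $p=2$. If $b(M)\ge5$, then $\vol M>\voct$ by Theorem \ref{whole}. If $b(M)=4$, Lemma \ref{cover}(2) gives a double cover $M_\alpha$ with $b(M_\alpha)\ge5$. Theorem \ref{whole} then gives $2\vol M=\vol M_\alpha>\voct$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{higher}]
By \cite[Proposition 9.4]{DS}, if $k\ge3$ and $\dim H_1(M;\FF_2)\ge\max(3k-4,6)$, then $\Gamma$ is $k$-free or $\vol M>2\voct$. Take $k=3,4,5$ and apply Theorem \ref{kfree}, noting that $2\voct=7.32\ldots$.
\end{proof}

\end{document}
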